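\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\title{\bf A short proof of the criteria for geometric and algebraic transience of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao and Song characterized the geometric transience of an irreducible Markov chain on a general state space by moments of the first return time and by a drift condition. We prove their theorem in full from the Markov property and the definition of irreducibility. The set required in the return time criteria is a thin level set of the Green function, and the sets covering the state space are level sets of the drift function. Neither petite sets nor minimal nonnegative solutions are needed. The same method proves their criteria for algebraic transience.
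\end{abstract}

\section{Introduction}

The geometric decay of transition probabilities has been studied since the work of Vere-Jones \cite{vj} on countable state spaces. Tweedie \cite{tw} carried that theory over to general state spaces; see also the book of Nummelin \cite{num}. Meyn and Tweedie \cite{mt} give a systematic account of drift criteria for transience and for geometric ergodicity. Mao and Song \cite{ms} found the corresponding criteria for rates of transience. Their main result \cite[Theorem 2.2]{ms} states that geometric transience is equivalent to a bound on the Green function of one set, to either of two conditions on the first return time, and to a drift condition. They also obtained an algebraic counterpart \cite[Theorem 3.2]{ms}. Later work includes criteria involving the last exit time \cite{ms2} and applications to block-structured chains \cite{lll}. On countable spaces, algebraic transience is also known as strong transience; see Lo, Menshikov and Wade \cite[Section 2]{lmw} for its equivalent forms and its history.

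The purpose of this paper is to give a simpler proof of the main theorem of \cite{ms}. The original argument goes through three lemmas and two corollaries, and relies on two outside theories. To find a set whose return probability stays away from one, it uses the existence of petite sets and a proposition drawn from the proof of \cite[Theorem 8.3.6]{mt}. To connect return times with the drift condition, it uses minimal nonnegative solutions. It also needs a last exit decomposition and a covering by a triply indexed family of sets. Our proof uses none of these. It is a single cycle through the five statements, in which two implications are trivial and the other three take a few lines each. (The comparison and the numbering refer to the arXiv version of \cite{ms}. We know of no simpler earlier proof on a general state space, but have not had access to the text of \cite{ms2}.)

We now fix the notation. Let $P$ be a stochastic or sub-stochastic kernel on a measurable space $(X,\B(X))$, and let $\Phi=(\Phi_n)_{n\ge0}$ be the associated chain, with law $\P_x$ and expectation $\E_x$ when started at $x$. Any missing mass is sent to a cemetery point outside $X$, at which all functions vanish. Functions on $X$ are measurable with values in $[0,\infty]$, and $0\cdot\infty=0$. We write $Pf(x)=\int f(y)P(x,dy)$, and $\E_x[Y;\Gamma]$ for the integral of $Y$ over an event $\Gamma$.

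Given a nonzero measure $\psi$, put $\B^+(X)=\{A\in\B(X):\psi(A)>0\}$. The chain is $\psi$-irreducible if
\begin{equation}\label{irr}
\text{for all } x\in X \text{ and } A\in\B^+(X),\quad P^n(x,A)>0 \text{ for some } n\ge1.
\end{equation}
In \cite{ms} it is also assumed that $\psi$ is maximal and that $\B(X)$ is countably generated. Our proofs need neither assumption. For $A\in\B(X)$, set
$$\tau_A=\inf\{n\ge1:\Phi_n\in A\},\qquad \sigma_A=\inf\{n\ge0:\Phi_n\in A\},$$
and $L(x,A)=\P_x\{\tau_A<\infty\}$. The two times agree when $\Phi_0\notin A$. Since $\tau_A-1$ is the time $\sigma_A$ of the path $(\Phi_{n+1})_{n\ge0}$, the Markov property shows that for every nonnegative sequence $r$,
\begin{equation}\label{step}
W(x)=\E_x[r(\sigma_A);\sigma_A<\infty]\quad\text{satisfies}\quad
PW(x)=\E_x[r(\tau_A-1);\tau_A<\infty].
\end{equation}

The idea of the proof comes from the countable case. At a single state, the Green function $G$ and the generating function $F$ of the return time obey the renewal equation $G=1+FG$, so that $G<\infty$ forces $F<1$. When the state is replaced by a set, the two copies of $G$ are evaluated at different points. We shrink the set until $G$ varies on it by at most $1/2$. The term $1$ then outweighs the discrepancy, and the same conclusion follows.

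The other ingredients are known. Bounding $P^n$ by means of a positive function with $PW\le\rho W$ is classical in the theory of the convergence parameter \cite{tw,num}; a short countable version appears in Gantert and M\"uller \cite[Section 2]{gm}. Level sets of a drift function underlie the usual test for transience \cite[Section 8.4]{mt}. The drift function that we construct in the geometric case is the one used in \cite{ms}.

Section \ref{geo} contains the whole proof of the main theorem. Section \ref{alg} applies the same method to algebraic transience.

\section{Geometric transience}\label{geo}

The following definition and theorem are those of Mao and Song.

\begin{defn}
A set $A\in\B^+(X)$ is \emph{uniformly geometric transient} if, for some $\kappa>1$,
$$\sup_{x\in A}\sum_{n=1}^\infty\kappa^nP^n(x,A)<\infty.$$
A $\psi$-irreducible chain is \emph{geometrically transient} if $X$ is the union of a $\psi$-null set and countably many such sets.
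\end{defn}

\begin{thm}[{\cite[Theorem 2.2]{ms}}]\label{main}
For a $\psi$-irreducible chain $\Phi$, the five conditions below are equivalent.

$(1)$ For some $A\in\B^+(X)$ and $\kappa>1$,
$$\sup_{x\in A}\sum_{n=1}^\infty\kappa^nP^n(x,A)<\infty.$$

$(2)$ For some $A\in\B^+(X)$ and $\kappa>1$,
$$\sup_{x\in A}\E_x[\kappa^{\tau_A};\tau_A<\infty]<1.$$

$(3)$ For some $A\in\B^+(X)$ and $\kappa>1$,
$$\sup_{x\in A}L(x,A)<1\quad\text{and}\quad\sup_{x\in A}\E_x[\kappa^{\tau_A};\tau_A<\infty]<\infty.$$

$(4)$ For some $A\in\B^+(X)$ and $b,\lambda\in(0,1)$, there is a function $W\ge1_A$, finite at some point $x_0\in X$, such that
\begin{equation}\label{drift}
PW(x)\le\lambda W(x)1_{A^c}(x)+b1_A(x),\qquad x\in X.
\end{equation}

$(5)$ $\Phi$ is geometrically transient.
\end{thm}

We state two steps of the proof as lemmas, because they will be used again in Section \ref{alg}. The first replaces the renewal equation.

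\begin{lem}\label{slice}
Let $A\in\B^+(X)$ and $\kappa\ge1$. If $G(x)=\sum_{n=0}^\infty\kappa^nP^n(x,A)$ is finite on $A$, then $A$ has a subset $B\in\B^+(X)$ with
$$\sup_{x\in B}\E_x[\kappa^{\tau_B};\tau_B<\infty]<1.$$
\end{lem}

\begin{proof}
Since $1\le G<\infty$ on $A$, there is $c\in\{1,\frac32,2,\dots\}$ for which
$$B=\{x\in A: c\le G(x)<c+\tfrac12\}$$
has positive $\psi$-measure. Let $x\in B$. In $G(x)=\E_x\sum_{n\ge0}\kappa^n1_A(\Phi_n)$, keep only the term $n=0$ and the terms $n\ge\tau_B$. By the strong Markov property,
$$c+\tfrac12>G(x)\ge1+\E_x[\kappa^{\tau_B}G(\Phi_{\tau_B});\tau_B<\infty]
\ge1+c\,\E_x[\kappa^{\tau_B};\tau_B<\infty].$$
The last expectation is therefore at most $1-1/(2c)$.
\end{proof}

The second lemma is a direct consequence of irreducibility.

\begin{lem}\label{pos}
Let $A\in\B^+(X)$ and $\rho\in(0,\infty)$. If $W\ge1_A$ is finite at some point $x_0$ and $PW\le\rho W$, then $W>0$ everywhere and $W<\infty$ $\psi$-a.e.
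\end{lem}

\begin{proof}
We have $\rho^nW(x)\ge P^nW(x)\ge P^n(x,A)$ for all $n$, so $W(x)>0$ by \eqref{irr}. Also $P^nW(x_0)<\infty$, so $P^n(x_0,\{W=\infty\})=0$ for all $n$. By \eqref{irr} again, $\{W=\infty\}$ is $\psi$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$ follows from Lemma \ref{slice}. The implications $(2)\Rightarrow(3)$ and $(5)\Rightarrow(1)$ are trivial.

$(3)\Rightarrow(4)$. Call the two suprema in (3) $\delta$ and $M$. Choose $t\in(0,1)$ so small that $\delta+tM<1$, take $b\in(\delta+tM,1)$, and set
$$\lambda=\kappa^{-t},\qquad W(x)=\E_x[\kappa^{t\sigma_A};\sigma_A<\infty].$$
Then $W=1$ on $A$, and \eqref{step} gives
$$PW(x)=\lambda\,\E_x[\kappa^{t\tau_A};\tau_A<\infty].$$
On $A^c$ this equals $\lambda W(x)$. On $A$ it is at most $\delta+tM<b$, because $u^t\le1+tu$ for $u\ge0$. This is \eqref{drift}.

$(4)\Rightarrow(5)$. Let $\rho=\max\{\lambda,b\}<1$. Since $W\ge1$ on $A$, \eqref{drift} gives $PW\le\rho W$ on all of $X$. By Lemma \ref{pos}, the sets $A_j=\{1/j\le W\le j\}$ increase to the complement of a $\psi$-null set. In particular, they belong to $\B^+(X)$ for large $j$. From $1_{A_j}\le jW$ we get
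$$P^n(x,A_j)\le jP^nW(x)\le j\rho^nW(x)\le j^2\rho^n,\qquad x\in A_j.$$
Hence these sets are uniformly geometric transient, with any $\kappa\in(1,1/\rho)$.
\end{proof}

\begin{rem}
$(1)$ Starting from any set $A$ satisfying (1), the proof produces one subset $B$ for which (1)--(4) all hold, with the same $\kappa$ in (1)--(3). Passing to a subset is necessary in general. For an asymmetric nearest-neighbour walk on $\Z$, the set $A=\{-1,0,1\}$ satisfies (1), but $L(0,A)=1$.

$(2)$ Mao and Song remark that, in their setting, the set can be taken petite. This too can be recovered. In that setting every set in $\B^+(X)$ contains a petite set in $\B^+(X)$; see \cite[Theorem 5.2.2]{mt} and \cite[Chapter 2]{num}. Both condition (1) and petiteness pass to subsets of positive measure, so it suffices to apply Lemma \ref{slice} to such a petite subset of $A$.
\end{rem}

\section{Algebraic transience}\label{alg}

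In this section $\ell\ge1$ is an integer, and the weight $\kappa^n$ is replaced by $n^\ell$.

\begin{defn}
A set $A\in\B^+(X)$ is \emph{uniformly $\ell$-transient} if
$$\sup_{x\in A}\sum_{n=1}^\infty n^\ell P^n(x,A)<\infty.$$
A $\psi$-irreducible chain is \emph{$\ell$-transient} if $X$ is the union of a $\psi$-null set and countably many such sets.
\end{defn}

In the next statement the drift inequalities of \cite{ms} are written without subtraction, since the functions may take the value $\infty$.

\begin{thm}[{\cite[Theorem 3.2]{ms}}]\label{algthm}
For a $\psi$-irreducible chain $\Phi$, the four conditions below are equivalent.

$(1)$ Some $A\in\B^+(X)$ is uniformly $\ell$-transient.

$(2)$ For some $A\in\B^+(X)$,
$$\sup_{x\in A}L(x,A)<1\quad\text{and}\quad\sup_{x\in A}\E_x[\tau_A^\ell;\tau_A<\infty]<\infty.$$

$(3)$ For some $A\in\B^+(X)$, $d\in(0,\infty)$ and $b\in(0,1)$, there are functions $W_0,\dots,W_\ell\ge1_A$, finite at some point $x_0\in X$, such that, with $W_{\ell+1}=0$,
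\begin{equation}\label{adrift}
\begin{cases}
PW_i+(\ell-i)W_{i+1}\le W_i & \text{on } A^c,\quad 0\le i\le\ell;\\
PW_0\le d,\quad PW_\ell\le b & \text{on } A.
\end{cases}
\end{equation}

$(4)$ $\Phi$ is $\ell$-transient.
\end{thm}

Let $U=\sum_{n\ge0}P^n$. Besides Lemmas \ref{slice} and \ref{pos}, we need only the standard comparison inequality (cf.\ \cite[Theorem 14.2.2]{mt}).

\begin{lem}\label{comp}
If $PW+f\le W+g$ on $X$, then $Uf\le W+Ug$.
\end{lem}

\begin{proof}
Applying $P^N$ to the hypothesis and using induction on $N$, we obtain
$P^NW+\sum_{n<N}P^nf\le W+\sum_{n<N}P^ng$. Drop $P^NW$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algthm}]
$(1)\Rightarrow(2)$. Lemma \ref{slice} with $\kappa=1$ gives a subset $B\in\B^+(X)$ of $A$ with $\sup_{x\in B}L(x,B)<1$. The moment bound for $B$ follows from $\P_x\{\tau_B=n\}\le P^n(x,A)$.

$(2)\Rightarrow(3)$. We use factorial moments, as is done for skip-free chains in \cite[Section 4.2]{ms}. Put $q_0=1$ and $q_k(n)=(n+1)\cdots(n+k)$. For $k,n\ge1$,
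\begin{equation}\label{fac}
q_k(n-1)+kq_{k-1}(n)=q_k(n),\qquad q_k(n-1)\le k!\,n^k.
\end{equation}
For $0\le i\le\ell$, let $W_i(x)=\E_x[q_{\ell-i}(\sigma_A);\sigma_A<\infty]$, which equals $(\ell-i)!$ on $A$. By \eqref{step} and \eqref{fac}, the first line of \eqref{adrift} holds with equality, and
$$PW_0(x)\le\ell!\,\E_x[\tau_A^\ell;\tau_A<\infty],\qquad PW_\ell(x)=L(x,A).$$
Together with (2), this gives the second line.

$(3)\Rightarrow(4)$. Lowering $W_0,\dots,W_\ell$ to $1$ on $A$ preserves \eqref{adrift}, so assume that they equal $1$ there. Then $W_0\ge W_1\ge\dots\ge W_\ell$ on $X$, and hence $PW_i\le d$ on $A$ for every $i$. Thus, on all of $X$,
$$PW_\ell+(1-b)1_A\le W_\ell,\qquad PW_i+W_{i+1}\le W_i+d1_A\quad(0\le i<\ell).$$
In particular $PW_0\le(1+d)W_0$, so $W_0<\infty$ $\psi$-a.e.\ by Lemma \ref{pos}. The function $h=\sum_{m\ge1}2^{-m}P^m1_A$ is everywhere positive by \eqref{irr}. With $C=(1+d)/(1-b)$, Lemma \ref{comp} yields
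$$Uh\le U1_A\le\frac{W_\ell}{1-b}\le CW_\ell,\qquad UW_{i+1}\le W_i+d\,U1_A\le CW_i\quad(0\le i<\ell).$$
Applying these $\ell+1$ bounds in succession, we find
$$\frac1{\ell!}\sum_{n=1}^\infty n^\ell P^nh\le\sum_{n=0}^\infty\binom{n+\ell}{\ell}P^nh=U^{\ell+1}h\le C^{\ell+1}W_0.$$
The sets $A_j=\{h\ge1/j,\ W_0\le j\}$ increase to the complement of a $\psi$-null set. Since $1_{A_j}\le jh$,
$$\sum_{n=1}^\infty n^\ell P^n(x,A_j)\le\ell!\,C^{\ell+1}j^2,\qquad x\in A_j,$$
which proves (4).

Finally, $(4)\Rightarrow(1)$ is trivial.
\end{proof}

\end{document}
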